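\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fe}{f_{\mathrm{e}}}
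\newcommand{\fo}{f_{\mathrm{o}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Positivity preservers on two-sided and complex domains]%
{Matrix positivity preservers in fixed dimension:\\
two-sided and complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the functions that preserve positive semidefiniteness when
applied entrywise to $N \times N$ matrices, where $N \geq 3$ is fixed
and the entries may be negative or complex. For positive entries, these
functions were recently characterised by Bouthat and Guillot.

On a symmetric interval we classify all even and all odd preservers,
with no regularity hypothesis. This describes arbitrary preservers up
to a factor of two in the dimension, and the factor is sharp.

Every preserver on a symmetric interval or a disc is shown to have
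locally bounded derivatives of order $N - 2$. Modulo polynomials of
degree less than $N$, this is the only constraint away from the
non-negative axis. We thereby classify, modulo such polynomials, all
real preservers that are smooth near the origin. We also determine
exactly which real functions are dominated entrywise by a multiple of
$1 + x + \cdots + x^{N - 1}$ on a bounded symmetric interval. The
domination results are proved by Kergin interpolation on clusters of
Gram vectors.
\end{abstract}

\maketitle

\section{Background and setup}

A function $f$ acts entrywise on a matrix $A = ( a_{i j} )$ to produce
$f[ A ] := \bigl( f( a_{i j} ) \bigr)$. By a theorem of
Schur~\cite{Schur}, power series with non-negative coefficients
preserve positive semidefiniteness under this action.
Schoenberg~\cite{Schoenberg} and Rudin~\cite{Rudin} proved that no other
function on a symmetric real interval does so in every dimension, and
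Herz~\cite{Herz} found the analogous result for a disc.

The corresponding problem for matrices of one size goes back to Loewner
and Horn~\cite{Horn}. Real powers were treated by FitzGerald and
Horn~\cite{FH}. Sharp thresholds for polynomials with a negative
coefficient were found by Belton, Guillot, Khare and
Putinar~\cite{BGKP1} and by Khare and Tao~\cite{KT}. The strictness of
the resulting matrix inequalities is the subject of~\cite{BGKP2}, which
records that the classification was then open even in dimension three.
For matrices with \emph{positive} entries it has since been completed
by Bouthat and Guillot~\cite{BG}. Our concern is with the domains of
Schoenberg, Rudin and Herz, which their theorem does not cover.

\begin{definition}
For $K \subseteq \C$, we write $\cP_N( K )$ for the positive
semidefinite $N \times N$ matrices with entries in $K$, and
$\cF_N( K )$ for the convex cone of functions $f$ on $K$ such that
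$f[ A ] \in \cP_N( \C )$ whenever $A \in \cP_N( K )$. Functions on real
domains are real valued. Repeating a row and column shows that
$\cF_{N + 1}( K ) \subseteq \cF_N( K )$. Given $0 < \rho \leq \infty$,
let
\[
I := ( -\rho, \rho ), \qquad I_+ := ( 0, \rho ) \qquad \textrm{and}
\qquad \D := \{ z \in \C : | z | < \rho \}.
\]
If $U$ is open in $\R$ or in $\C = \R^2$ and $m \geq 1$, then
$W^m( U )$ denotes the continuous functions whose distributional
derivatives of order $m$ are locally bounded. Equivalently, these are
the $C^{m - 1}$ functions whose derivatives of order $m - 1$ are
locally Lipschitz. Bounds on derivatives of order $m$ are understood
to hold almost everywhere.
\end{definition}

We use the one-sided classification in the following form, where
$\cE := x \, \rd / \rd x$.

\begin{theorem}[{\cite[Theorem~4.1 and Remark~4.2]{BG}}]\label{TBG}
Let $N \geq 2$. A function $f$ lies in $\cF_N( I_+ )$ if and only if it
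is continuous and, as distributions on $I_+$,
\begin{equation}\label{EBG}
f^{(k)} \geq 0 \quad ( 0 \leq k < N ) \qquad \textrm{and} \qquad
Q( \cE )^2 f \geq 0 \quad ( Q \in \R[ t ], \ \deg Q < N ).
\end{equation}
Every such function is of class $C^{2 N - 4}$.
\end{theorem}

The second condition in (\ref{EBG}) says that the Hankel matrix
$( \cE^{i + j} f )_{i, j = 0}^{N - 1}$ is positive semidefinite.

\subsection{Classification under a change of sign}

An odd entrywise transform of a covariance matrix commutes with
reversing the sign of a variable, and an even one ignores such a
reversal. The even and odd \emph{powers} that preserve positivity are
known from work of Bhatia and Elsner~\cite{BE}, Hiai~\cite{Hiai}, and
Guillot, Khare and Rajaratnam~\cite{GKR1}. Our first result treats
arbitrary functions. We let $\fe$ and $\fo$ denote the even and odd
parts of~$f$.

\begin{theorem}\label{T1}
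Let $N \geq 3$ and $f : I \to \R$.
\begin{enumerate}
\item Suppose $f$ is even or odd. Then $f \in \cF_N( I )$ if and only
if $f \in C^{N - 3}( I )$ and (\ref{EBG}) holds on $I_+$.

\item Let $\cG_N$ be the cone of functions whose even and odd parts
both satisfy the conditions in (1). Then $f \in \cG_N$ if and only if
$f[ - ]$ preserves positivity on all matrices with entries in $I$, of
any size, that have at most $N$ distinct rows up to sign.

\item We have that
\begin{equation}\label{Esandwich}
\cF_{2 N}( I ) \subseteq \cG_N \subseteq \cF_N( I ).
\end{equation}
If $\rho < \infty$ then both inclusions are optimal:
$\cF_{2 N - 1}( I ) \not\subseteq \cG_N$ and
$\cG_N \not\subseteq \cF_{N + 1}( I )$.
\end{enumerate}
\end{theorem}

The matrices in part (2) are those in the isogenic strata of
\cite[Section~3]{BGKP2} for the group $\{ \pm 1 \}$ that have at most
$N$ blocks.

\subsection{Classification modulo polynomials}

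In the absence of symmetry, the two half-axes behave very differently.
The next theorem identifies the constraints that cannot be removed by
adding a polynomial of degree less than $N$. A function on $\D$ is
\emph{Hermitian} if $f( \bar{z} ) = \overline{f( z )}$ for all $z$, as
is true of every element of $\cF_2( \D )$.

\begin{theorem}\label{T2}
Let $N \geq 3$.
\begin{enumerate}
\item We have that $\cF_N( I ) \subseteq W^{N - 2}( I )$ and
$\cF_N( \D ) \subseteq W^{N - 2}( \D )$.

\item Suppose $f : I \to \R$ is of class $C^{2 N - 2}$ near the origin.
The following are equivalent.
\begin{enumerate}
\item For each $\sigma \in ( 0, \rho )$ there is a polynomial $p$ of
degree less than $N$ such that
$f + p \in \cF_N\bigl( ( -\sigma, \sigma ) \bigr)$.

\item The function $f$ lies in $W^{N - 2}( I )$, and the distribution
$f^{( 2 N - 2 )}$ is locally bounded below on $I_+$.
\end{enumerate}

\item Suppose $f : \D \to \C$ is Hermitian and of class $C^{2 N - 2}$
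on a neighbourhood of $[ 0, \rho )$. The following are equivalent.
\begin{enumerate}
\item For each $\sigma \in ( 0, \rho )$ there is a polynomial $p$ in
$z$ and $\bar{z}$ of degree less than $N$ such that
$f + p \in \cF_N\bigl( \{ | z | < \sigma \} \bigr)$.

\item The function $f$ lies in $W^{N - 2}( \D )$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) assumes nothing about the preserver, not even measurability.
It is the fixed-dimension counterpart of the automatic analyticity in
the theorems of Rudin and Herz. By parts (2) and (3), it cannot be
improved at any point outside~$[ 0, \rho )$.

\subsection{The perturbations that admit a threshold}

The polynomial $p$ above can always be taken to be a multiple of
\[
h_N( z ) := \sum_{j = 0}^{N - 1} ( \re z )^j.
\]
We say that $g$ has a \emph{finite threshold} on $K$ if
$C h_N \pm g \in \cF_N( K )$ for some $C > 0$. In terms of the Loewner
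order, this means that
\begin{equation}\label{Elmi}
-C \, h_N[ A ] \leq g[ A ] \leq C \, h_N[ A ]
\qquad \textrm{for all } A \in \cP_N( K ).
\end{equation}
Inequalities of this kind are central to \cite{BGKP1, BGKP2, KT}. They
were obtained for monomials and power series on a disc in
\cite{BGKP1}. For positive entries they were extended to real powers
in \cite{KT}, and to sufficiently smooth functions, with the optimal
constant, in~\cite{BG}. We determine every function for which
(\ref{Elmi}) holds on a two-sided interval.

\begin{theorem}\label{T3}
Let $N \geq 3$ and $\rho < \infty$. A function $g : I \to \R$ has a
finite threshold on $I$ if and only if $g = p + r$, where $p$ is a
polynomial of degree at most $N - 2$, the function $r$ lies in
$W^{N - 2}( I ) \cap W^{2 N - 2}( I_+ )$ and, for some constant $C$,
\begin{equation}\label{Eweights}
| r^{(j)}( x ) | \leq C | x |^{N - 1 - j} \qquad \textrm{for }
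\begin{cases}
0 \leq j \leq 2 N - 2 & \textrm{if } x > 0, \\
0 \leq j \leq N - 2 & \textrm{if } x < 0.
\end{cases}
\end{equation}
\end{theorem}

The two orders have a geometric source. A cluster of $n$ nearby Gram
vectors tests $n - 1$ derivatives of a kernel. When a cluster is paired
with itself, the inner products are nearly positive and up to $2 N - 2$
derivatives are tested. Any other inner product involves two different
clusters, which must share the $N$ vectors and so test at most $N - 2$
derivatives. The proof makes this count uniform over all
configurations and all scales.

These results stop short of an exact membership test for a function
with no symmetry: Theorem~\ref{T1} loses a factor of two in the
dimension, and Theorem~\ref{T2} does not give the least polynomial
correction.

\subsection*{Organisation of the remainder of this paper}

In Section~\ref{Ssmooth} we prove that preservers are smooth and deduce
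the classification of even and odd preservers. Section~\ref{Slmi} is
devoted to Theorem~\ref{T3} and a complex version of its sufficiency
half. These are combined in Section~\ref{Sgeneral} to finish the proofs
of Theorems~\ref{T1} and~\ref{T2}. Two questions and a list of symbols
follow.

Throughout, $N \geq 3$, and the constant $C$ may change from line to
line.

\section{Smoothness of preservers, and the classification of even and
odd functions}\label{Ssmooth}

Finite differences have been used in this subject since Horn's
work~\cite{Horn}. We arrange the test vectors so that a difference at
an arbitrary point is controlled by one on the positive axis.

\begin{proof}[Proof of Theorem~\ref{T2}(1)]
Let $K$ be $I$ or $\D$, let $f \in \cF_N( K )$ and set $m := N - 2$.
When $K = I$, the variables $z$ and $w$ below are real. The restriction
of $f$ to $I_+$ is real valued, and is of class $C^{2 m}$ by
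Theorem~\ref{TBG}.

Fix $0 < a < b < \rho$. Testing $f$ on $2 \times 2$ matrices with both
diagonal entries equal to $b$ shows that
\begin{equation}\label{Ebounded}
| f( z ) | \leq f( b ) \qquad \textrm{whenever } | z | \leq b.
\end{equation}
Let $\kappa := ( b - a^2 / b )^{1 / 2}$. For $| z | \leq a$, consider
the $N$ vectors
\[
\bx_j := ( \sqrt{b}, j w / \kappa ) \quad ( j = 0, \ldots, m )
\qquad \textrm{and} \qquad \by := ( \bar{z} / \sqrt{b}, \kappa ).
\]
We take inner products to be linear in the first argument. If
$t := | w | / \kappa$ then
\[
\langle \bx_j, \bx_k \rangle = b + j k t^2, \qquad
\langle \bx_j, \by \rangle = z + j w \qquad \textrm{and} \qquad
0 < \langle \by, \by \rangle \leq b.
\]
Hence the Gram matrix $A$ of these vectors lies in $\cP_N( K )$ for
small $w$, uniformly in~$z$. Let
$\Delta_w f( z ) := f( z + w ) - f( z )$. The Cauchy--Schwarz
inequality for $f[ A ]$, together with (\ref{Ebounded}), gives that
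\[
| \Delta_w^m f( z ) |^2 \leq f( b ) \sum_{j, k = 0}^m ( -1 )^{j + k}
\binom{m}{j} \binom{m}{k} f( b + j k t^2 ).
\]
The sum is a difference of step $t$, of order $m$ in each variable, of
the $C^{2 m}$ function $( s, s' ) \mapsto f( b + s s' )$. It is
therefore $O( t^{2 m} )$, and so
\begin{equation}\label{Ediff}
| \Delta_w^m f( z ) | \leq C | w |^m
\qquad \textrm{for } | z | \leq a \textrm{ and small } w.
\end{equation}

We next show that $f$ is continuous, by the doubling argument of
Marchaud~\cite{Marchaud}. Fix $z_0$ with $| z_0 | < a$ and let
\[
\omega_k := \limsup_{( z, w ) \to ( z_0, 0 )} | \Delta_w^k f( z ) |
\qquad ( k \geq 1 ).
\]
Each $\omega_k$ is finite by (\ref{Ebounded}), and $\omega_k = 0$ for
$k \geq m$ by (\ref{Ediff}). As
$\Delta_{2 w} = 2 \Delta_w + \Delta_w^2$, we have that
\[
\Delta_{2 w}^k = 2^k \Delta_w^k +
\sum_{j = 1}^k \binom{k}{j} 2^{k - j} \Delta_w^{k + j}.
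\]
Thus, if $\omega_l = 0$ for all $l > k$ then
$2^k \omega_k \leq \omega_k$, whence $\omega_k = 0$. Downward induction
gives $\omega_1 = 0$, so $f$ is continuous at $z_0$.

Finally, for any unit vector $e$, the functions
$s^{-m} \Delta_{s e}^m f$ converge as distributions to
$\partial_e^m f$ when $s \to 0^+$. By (\ref{Ediff}), this derivative is
bounded on $\{ | z | < a \}$. The operators $\partial_e^m$ span the
partial derivatives of order $m$, and $a < \rho$ is arbitrary, so
$f \in W^m( K )$.
\end{proof}

The next lemma is the descent theorem of Bouthat and Guillot, with the
smoothness hypothesis removed by their own regularisation.

\begin{lemma}\label{Ldescent}
If $f \in \cF_N( I_+ )$ then $f' \in \cF_{N - 1}( I_+ )$.
\end{lemma}

\begin{proof}
For smooth $f$, it is shown in \cite[Theorem~3.2]{BG} that (\ref{EBG})
implies the Hankel condition for $f'$ in dimension $N - 1$, so
Theorem~\ref{TBG} applies. In general, let
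\[
f_\epsilon( x ) := \int f( \lambda x ) \eta_\epsilon( \lambda ) \,
\rd \lambda,
\]
where $\eta_\epsilon$ is a smooth probability density supported in
$( 1 - \epsilon, 1 )$. Then $f_\epsilon$ is a smooth element of
$\cF_N( I_+ )$, so $f_\epsilon' \in \cF_{N - 1}( I_+ )$. As $f$ is
$C^1$, we have that $f_\epsilon' \to f'$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(1), (2) and (\ref{Esandwich})]
The conditions in (1) are necessary, by Theorems~\ref{TBG}
and~\ref{T2}(1). For sufficiency we use the integration argument of
FitzGerald and Horn~\cite{FH}, which was applied to signed powers in
\cite{Hiai} and formulated for general functions in~\cite{KT}.

We first make an observation about dimension two. Suppose $g$ is even
or odd, $g( 0 ) = 0$ and $g|_{I_+} \in \cF_2( I_+ )$. Then
$g \in \cF_2( I )$. Indeed, if $A \in \cP_2( I )$ is diagonal then
$g[ A ]$ is diagonal and non-negative. Otherwise
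$( | a_{i j} | ) \in \cP_2( I_+ )$, and its image under $g$ differs from
$g[ A ]$ at most in the sign of the off-diagonal entries.

Now let $f$ satisfy the conditions in (1), and argue by induction on
$N$. By Lemma~\ref{Ldescent}, the derivative $f'$ lies in
$\cF_{N - 1}( I_+ )$. In particular, it is non-negative and
non-decreasing on $I_+$, so bounded near $0$. Hence $f$ is locally
Lipschitz on $I$ and $C^1$ away from the origin. The parity of $f'$ is
opposite to that of $f$. If $N = 3$, we set $f'( 0 ) := 0$ and apply
the observation above. If $N > 3$ then $f' \in C^{N - 4}( I )$ and we
apply the inductive hypothesis. In either case,
$f' \in \cF_{N - 1}( I )$.

If $\bu \bu^T \in \cP_N( I )$ and $\bu$ has no zero entry then
$f[ \bu \bu^T ]$ is conjugate, by a diagonal matrix of signs, to
$\bigl( f( | u_i | | u_j | ) \bigr)$, so is positive semidefinite. By
continuity, the same holds when $\bu$ has zero entries.

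Let $A \in \cP_N( I )$. By continuity, we may assume $a_{N N} > 0$. Let
$\bu$ be the last column of $A$ divided by $\sqrt{a_{N N}}$. Then
$B := A - \bu \bu^T$ is positive semidefinite with last row and column
zero, and $\bu \bu^T + t B \in \cP_N( I )$ for $t \in [ 0, 1 ]$. We have
that
\[
f[ A ] = f[ \bu \bu^T ] +
\int_0^1 B \circ f'[ \bu \bu^T + t B ] \, \rd t.
\]
The integrand vanishes outside its leading principal block of size
$N - 1$, where it is the Schur product of two positive semidefinite
matrices. This proves (1).

For (2), a positive semidefinite matrix has at most $N$ distinct rows
up to sign if and only if it is the Gram matrix of vectors drawn from a
list $\pm \bx_1$, \ldots, $\pm \bx_N$. Hence $f$ preserves positivity
on all such matrices if and only if
\[
\begin{pmatrix} f[ A ] & f[ -A ] \\ f[ -A ] & f[ A ] \end{pmatrix}
\geq 0 \qquad \textrm{for all } A \in \cP_N( I ).
\]
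This block matrix is orthogonally equivalent to
$2 \fe[ A ] \oplus 2 \fo[ A ]$, so (2) follows from (1). As the block
matrix is the image of an element of $\cP_{2 N}( I )$, we also obtain
the first inclusion in (\ref{Esandwich}). The second holds because
$f = \fe + \fo$.
\end{proof}

\begin{remark}
If (\ref{EBG}) holds then the limits $f^{(k)}( 0^+ )$ exist for
$k \leq N - 3$. The requirement that an even or odd $f$ lies in
$C^{N - 3}( I )$ therefore reduces to finitely many linear conditions:
$f( 0 ) = f( 0^+ )$, and $f^{(k)}( 0^+ ) = 0$ for each $k \leq N - 3$
whose parity is opposite to that of $f$.
\end{remark}

As an illustration, the sharp constant studied in
\cite{BGKP1, BGKP2, KT} persists for signed real powers.

\begin{corollary}
Let $\rho < \infty$, let $c_0$, \ldots, $c_{N - 1} > 0$ and suppose the
exponents $n_0 < \cdots < n_{N - 1} < M$ lie in
$2 \Z_+ \cup [ N - 2, \infty )$, where $\Z_+ := \{ 0, 1, 2, \ldots \}$.
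Then $\sum_j c_j | x |^{n_j} + c' | x |^M$ lies in $\cF_N( I )$ if and
only if $c' \geq -\cC^{-1}$, where $0^0 := 1$ and
\[
\cC := \sum_{j = 0}^{N - 1} \frac{\rho^{M - n_j}}{c_j}
\prod_{k \neq j} \Bigl( \frac{M - n_k}{n_j - n_k} \Bigr)^2.
\]
The same holds for the powers $\sgn( x ) | x |^\alpha$, with exponents
in $( 2 \Z_+ + 1 ) \cup [ N - 2, \infty )$.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.11]{KT}, the inequality $c' \geq -\cC^{-1}$ is
equivalent to membership of $\cF_N( I_+ )$ whenever the exponents lie
in $\Z_+ \cup [ N - 2, \infty )$. Every term is in $C^{N - 3}( I )$, so
Theorem~\ref{T1}(1) applies.
\end{proof}

\section{Linear matrix inequalities from Kergin interpolation}
\label{Slmi}

The sufficiency half of Theorem~\ref{T3} is the real case of the
following result. We write $| D^j r |$ for the norm of the $j$th real
derivative of $r$.

\begin{proposition}\label{Pdom}
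Let $\rho < \infty$, let $K$ be $I$ or $\D$, let
$\theta \in ( 0, \pi / 2 )$ and set
\[
S := \{ z \in K \setminus \{ 0 \} : | \arg z | < \theta \}.
\]
Suppose $r \in W^{N - 2}( K ) \cap W^{2 N - 2}( S )$ is such that
$r( \bar{z} ) = \overline{r( z )}$ and
\begin{equation}\label{Esector}
| D^j r( z ) | \leq C_0 | z |^{N - 1 - j} \qquad \textrm{for }
\begin{cases}
0 \leq j \leq 2 N - 2 & \textrm{if } z \in S, \\
0 \leq j \leq N - 2 & \textrm{if } z \in K.
\end{cases}
\end{equation}
Then $r$ has a finite threshold on $K$, with a constant that depends
only on $N$, $\rho$, $\theta$ and $C_0$.
\end{proposition}

Its proof rests on the fact that a measure with few atoms is controlled
by its moments of low order, however close together the atoms may be.
For a finitely supported complex measure $\mu$ on $\R^d$, let
\[
\| \mu \| := \max_{| \gamma | < N} | \mu( \bx^\gamma ) |,
\]
where $\gamma$ is a multi-index and
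$\mu( \phi ) := \int \phi \, \rd \mu$.

\begin{lemma}\label{Lkergin}
Let $\mu$ and $\nu$ be complex measures supported on lists of
$n \leq N$ and $n' \leq N$ points in the closed unit ball of $\R^d$.
Let $X$ and $Y$ be the convex hulls of these lists. The following hold
with $C$ depending only on $N$ and $d$.
\begin{enumerate}
\item If $\phi$ is $C^{n - 1}$ near $X$ then
\[
| \mu( \phi ) | \leq C \| \mu \|
\max_{| \alpha | < n} \sup_X | \partial^\alpha \phi |.
\]
\item If $\Phi$ is $C^{n + n' - 2}$ near $X \times Y$ then
\[
\Bigl| \iint \Phi \, \rd \mu \, \rd \bar{\nu} \Bigr| \leq
C \| \mu \| \, \| \nu \| \max_{| \alpha | < n, \ | \beta | < n'}
\sup_{X \times Y} | \partial_\bx^\alpha \partial_\by^\beta \Phi |.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bx_1$, \ldots, $\bx_n$ be the points for $\mu$. Kergin's
interpolant~\cite{Kergin} is given by Micchelli's
formula~\cite{Micchelli},
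\[
P( \bx ) := \sum_{k = 0}^{n - 1} \int_{\Sigma_k}
D^k \phi( t_0 \bx_1 + \cdots + t_k \bx_{k + 1} )
[ \bx - \bx_1, \ldots, \bx - \bx_k ] \, \rd t,
\]
where the simplex
$\Sigma_k := \{ t \in [ 0, 1 ]^{k + 1} : \sum_i t_i = 1 \}$ carries the
uniform measure of mass $1 / k!$. The polynomial $P$ has degree less
than $n$ and agrees with $\phi$ at each~$\bx_i$. The formula shows that
its coefficients are bounded by
$C \max_{| \alpha | < n} \sup_X | \partial^\alpha \phi |$. As
$\mu( \phi ) = \mu( P )$, this gives (1).

For (2), apply (1) first to $\mu$ and
$\bx \mapsto \int \Phi( \bx, \by ) \, \rd \bar{\nu}( \by )$, and then to
$\bar{\nu}$ and each function
$\by \mapsto \partial_\bx^\alpha \Phi( \bx, \by )$. Note that
$\| \bar{\nu} \| = \| \nu \|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pdom}]
By the Schur product theorem, each term of $h_N$ preserves positivity,
so changing its coefficients to other positive numbers affects only the
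constant in (\ref{Elmi}). We may therefore rescale and take $\rho = 1$.

We may also assume that $r$ is $C^{N - 2}$ on $K$ and smooth away from
$0$. To see this, replace $r$ with
$\int r( \lambda z ) \eta_\epsilon( \lambda ) \, \rd \lambda$, where
$\eta_\epsilon$ is a smooth, conjugation-invariant probability density
on $\R$ or $\C$ supported within distance $\epsilon$ of
$1 - 2 \epsilon$. For small $\epsilon$ this function is smooth away
from $0$ and satisfies (\ref{Esector}), with the same $C_0$ and with
$\theta / 2$ in place of $\theta$. It is $C^{N - 2}$ at the origin,
because its derivatives up to that order tend to zero there. It
converges pointwise to $r$ as $\epsilon \to 0^+$, and the constant
obtained below does not depend on $\epsilon$. We continue to write
$\theta$ for the smaller angle.

Let $A \in \cP_N( K )$ be the Gram matrix of $\bx_1$, \ldots, $\bx_N$.
These vectors lie in the open unit ball of $\R^N$ or $\C^N$, which we
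identify with $\R^d$. Given $c_1$, \ldots, $c_N \in \C$, let
$\mu := \sum_i c_i \delta_{\bx_i}$. Since $\re a_{i j}$ is the Euclidean
inner product on $\R^d$, the multinomial theorem gives that
\[
\sum_{i, j} c_i \bar{c}_j h_N( a_{i j} ) = \sum_{| \gamma | < N}
\frac{| \gamma |!}{\gamma!} | \mu( \bx^\gamma ) |^2 \geq \| \mu \|^2.
\]
As $r[ A ]$ is Hermitian, it suffices to prove that
\begin{equation}\label{Egoal}
\Bigl| \sum_{i, j} c_i \bar{c}_j r( a_{i j} ) \Bigr| \leq
C \| \mu \|^2.
\end{equation}
Zero vectors contribute nothing to this sum, because $r( 0 ) = 0$.

\smallskip\noindent\emph{Step 1: clusters.}
Fix $\delta > 0$ so small that $N \delta \leq 1 / 4$ and the disc
$| z - 1 | \leq 2 N \delta$ lies in the sector $| \arg z | < \theta$.
Form a graph on the indices of the non-zero vectors by joining $i$
and~$j$ when
\[
| \bx_i - \bx_j | \leq \delta \max\{ | \bx_i |, | \bx_j | \}.
\]
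We call its connected components \emph{clusters}. For a cluster $J$,
let $\lambda_J := \max_{i \in J} | \bx_i |$, which lies in $( 0, 1 )$.
Each edge in $J$ has length at most $\delta \lambda_J$, so
\begin{equation}\label{Ediam}
| \bx_i - \bx_j | \leq N \delta \lambda_J \quad \textrm{and} \quad
| \bx_i | \geq \lambda_J / 2 \qquad \textrm{for all } i, j \in J.
\end{equation}
Consequently, whether or not $\bx_l$ is zero,
\begin{equation}\label{Esep}
| \bx_i - \bx_l | > \delta \lambda_J / 2
\qquad \textrm{for all } i \in J \textrm{ and } l \notin J.
\end{equation}

\smallskip\noindent\emph{Step 2: the moments of one cluster.}
Define the rescaled measure
\[
\mu_J := \lambda_J^{N - 1} \sum_{i \in J} c_i
\delta_{\bx_i / \lambda_J}.
\]
We claim that
\begin{equation}\label{Ecluster}
\| \mu_J \| \leq C \| \mu \|.
\end{equation}
Fix a smooth function $\psi$ on $\R^d$ that is supported in the ball of
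radius $1 / 2$ and is such that $\psi( 0 ) = 1$. By (\ref{Esep}), the
function
\[
\chi_J( \bx ) := 1 - \prod_{i \in J} \Bigl( 1 -
\psi\Bigl( \frac{\bx - \bx_i}{\delta \lambda_J} \Bigr) \Bigr)
\]
equals $1$ at $\bx_i$ if $i \in J$ and vanishes at $\bx_l$ if
$l \notin J$. For $| \gamma | < N$ we therefore have that
$\mu_J( \bx^\gamma ) = \mu( \phi )$, where
\[
\phi( \bx ) := \lambda_J^{N - 1} \chi_J( \bx )
( \bx / \lambda_J )^\gamma.
\]
This function is supported where $| \bx | \leq 2 \lambda_J$, and its
derivatives of order $k \leq N - 1$ are bounded by
$C \lambda_J^{N - 1 - k} \leq C$. Thus (\ref{Ecluster}) follows from
Lemma~\ref{Lkergin}(1).

\smallskip\noindent\emph{Step 3: pairs of clusters.}
Given clusters $J$ and $L$, let $t := \lambda_J \lambda_L < 1$ and
$r_t( z ) := t^{1 - N} r( t z )$. This function is defined for
$| z | < 1 / t$, and it satisfies the bounds in (\ref{Esector}) with the
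same constant. Moreover,
\begin{equation}\label{Eblock}
\sum_{i \in J, \, l \in L} c_i \bar{c}_l r( a_{i l} ) =
\iint r_t\bigl( \langle \bx, \by \rangle \bigr) \,
\rd \mu_J( \bx ) \, \rd \bar{\mu}_L( \by ).
\end{equation}
We estimate this by Lemma~\ref{Lkergin}(2), with $n = | J |$ and
$n' = | L |$.

If $J \neq L$ then $n + n' - 2 \leq N - 2$, and the derivatives of
$r_t$ up to this order are bounded by $C_0$ wherever $| z | \leq 1$.

If $J = L$ then derivatives up to order $2 N - 2$ may be required.
However, by (\ref{Ediam}), the convex hull of the points
$\bx_i / \lambda_J$ lies in the closed unit ball and within distance
$N \delta$ of a unit vector. Hence
$| \langle \bx, \by \rangle - 1 | \leq 2 N \delta \leq 1 / 2$ for $\bx$
and $\by$ in this hull. By the choice of $\delta$, the first line of
(\ref{Esector}) bounds the required derivatives by $2^{N - 1} C_0$.

In both cases, (\ref{Eblock}) has modulus at most
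$C \| \mu_J \| \, \| \mu_L \|$. There are at most $N^2$ pairs of
clusters, so (\ref{Egoal}) follows from (\ref{Ecluster}).
\end{proof}

We now show that, on an interval, every one of these bounds is
necessary.

\begin{proof}[Proof of Theorem~\ref{T3}]
A polynomial of degree less than $N$ has a finite threshold, by the
Schur product theorem. Sufficiency therefore follows from
Proposition~\ref{Pdom}.

Conversely, suppose $C h_N \pm g \in \cF_N( I )$. Then
$g \in W^{N - 2}( I )$, by Theorem~\ref{T2}(1). By Theorem~\ref{TBG}, we
have that $| g^{( N - 1 )} | \leq C ( N - 1 )!$ on $I_+$. Hence $g$ has
a one-sided Taylor polynomial $p$ of degree at most $N - 2$ at $0^+$,
and $r := g - p$ is such that $| r( x ) | \leq C x^{N - 1}$ on $I_+$.
The function $r$ also has a finite threshold.

\smallskip\noindent\emph{The positive half-axis.}
Let $Q( t ) := t ( t - 1 ) \cdots ( t - N + 2 )$. As
$Q( \cE )^2 h_N = ( N - 1 )!^2 x^{N - 1}$, Theorem~\ref{TBG} gives that
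$| Q( \cE )^2 r | \leq C x^{N - 1}$ on $I_+$. Thus, if
\[
R( s ) := e^{-( N - 1 ) s} r( e^s ) \qquad \textrm{and} \qquad
\Lambda := Q\Bigl( \frac{\rd}{\rd s} + N - 1 \Bigr)^2,
\]
then $R$ and $\Lambda R$ are bounded on $( -\infty, \log \rho )$. The
operator $\Lambda$ has constant coefficients and order $2 N - 2$.

On any closed interval of length one in this half-line, write
$R = R_1 + R_2$, where $R_1$ solves $\Lambda R_1 = \Lambda R$ with zero
initial data. By variation of parameters, the derivatives of $R_1$ of
orders $0$ to $2 N - 2$ are bounded independently of the interval. Hence
$R_2$ is bounded. It lies in the finite-dimensional,
translation-invariant space $\ker \Lambda$, on which all norms are
equivalent, so the same derivatives of $R_2$ are uniformly bounded too.
Returning to the variable $x$, we see that $r \in W^{2 N - 2}( I_+ )$
and that (\ref{Eweights}) holds for $x > 0$.

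\smallskip\noindent\emph{The negative half-axis.}
Let $x < 0$ be a point at which $r^{( N - 2 )}$ exists. Almost every
point has this property, so it suffices to obtain uniform bounds at
such points. Write $x = -u v$, where $u$, $v \in ( 0, \sqrt{\rho} )$.
Given real numbers $b_0$, \ldots, $b_{N - 2}$, define the functional
\[
\ell( \phi ) := \phi( -v ) + \sum_{j = 0}^{N - 2} b_j \phi^{(j)}( u ).
\]
Replacing each derivative by a difference quotient of step $\epsilon$
gives a measure on the $N$ points $-v$, $u$, $u + \epsilon$, \ldots,
$u + ( N - 2 ) \epsilon$. We apply (\ref{Elmi}) for $r$ to the rank-one
matrix formed from these points, test it on this measure, and let
$\epsilon \to 0^+$. The limit exists because $r$ is $C^{2 N - 4}$ near
$u^2$ and is $N - 2$ times differentiable at $x$. It gives that
\begin{multline}\label{Elimit}
\Bigl| r( v^2 ) + \sum_{j, k = 0}^{N - 2} b_j b_k \,
\partial_s^j \partial_{s'}^k r( s s' ) \big|_{s = s' = u}
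+ 2 \sum_{j = 0}^{N - 2} b_j ( -v )^j r^{(j)}( x ) \Bigr| \\
\leq C \sum_{k = 0}^{N - 1} \ell( s^k )^2.
\end{multline}

Suppose first that $| x | \geq \rho / 2$. Take $u = v$, and let one
$b_j$ equal $1$ and the others $0$. The first two terms of
(\ref{Elimit}) are uniformly bounded, by the estimates on $I_+$, and so
is the right-hand side. Hence $| r^{(j)}( x ) | \leq C$ for
$j \leq N - 2$, as required.

Now suppose $| x | < \rho / 2$. For any $\tau \in [ 1, 2 ]$ we may take
$v = \tau u$, since then $v^2 = \tau | x | < \rho$. Let
$b_j := -( -u - v )^j / j!$. By Taylor's formula, $\ell$ annihilates the
polynomials of degree at most $N - 2$, and
$\ell( s^{N - 1} ) = ( -u - v )^{N - 1}$. The right-hand side of
(\ref{Elimit}) is therefore $O( | x |^{N - 1} )$. The estimates on
$I_+$ give that
\[
\bigl| \partial_s^j \partial_{s'}^k r( s s' ) \big|_{s = s' = u} \bigr|
\leq C u^{2 N - 2 - j - k},
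\]
and $| b_j | \leq C u^j$, so the first two terms are also
$O( | x |^{N - 1} )$. It follows that
\[
\Bigl| \sum_{j = 0}^{N - 2} \frac{( -1 - \tau )^j}{j!} \,
x^j r^{(j)}( x ) \Bigr| \leq C | x |^{N - 1}
\qquad \textrm{for all } \tau \in [ 1, 2 ].
\]
The sum is a polynomial in $1 + \tau$ of degree at most $N - 2$, so its
coefficients obey a bound of the same form. This is (\ref{Eweights})
for $x < 0$.
\end{proof}

\begin{remark}\label{Rtaylor}
Suppose $\rho < \infty$ and $g \in W^{N - 2}( I )$ is $C^{2 N - 2}$
near $0$, with $g^{( N - 2 )}$ bounded on $I$ and $g^{( 2 N - 2 )}$
bounded on $I_+$. Then (\ref{Eweights}) holds when $p$ is the Taylor
polynomial of $g$ of degree $N - 2$ at $0$, so $g$ has a finite
threshold.
\end{remark}

\section{Preservers without symmetry}\label{Sgeneral}

A preserver need not have a finite threshold, because its derivative of
order $2 N - 2$ on $I_+$ may have a singular part. We absorb that part
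with Theorem~\ref{T1}(1) and treat the rest with Theorem~\ref{T3}.

We shall use the following consequence of Theorem~\ref{TBG}. If
$F \in \cF_N( I_+ )$ then $\cE^{2 N - 2} F$ is a positive measure, so
the derivatives of $F$ of order at most $2 N - 3$ are locally bounded.
Expanding $\cE^{2 N - 2}$ now shows that
\begin{equation}\label{Emeasure}
F^{( 2 N - 2 )} \textrm{ is a measure on } I_+
\textrm{ that is locally bounded below.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}(2) and (3)]
In (2), that (a) implies (b) follows from Theorem~\ref{T2}(1) and
(\ref{Emeasure}), applied on each interval $( -\sigma, \sigma )$.

Suppose (b) holds and fix $\sigma < \sigma' < \rho$. Choose
$\delta \in ( 0, \sigma / 2 )$ such that $f$ is $C^{2 N - 2}$ on
$[ -2 \delta, 2 \delta ]$, and $C_1$ such that $f^{( 2 N - 2 )} + C_1$
is a positive measure on $( 0, \sigma' )$. Let $\nu$ be the restriction
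of this measure to $[ \delta, \sigma ]$, which is finite. With
$x_+ := \max\{ x, 0 \}$, set
\[
f_1( x ) := \frac{1}{( 2 N - 3 )!} \int ( x - t )_+^{2 N - 3} \,
\rd \nu( t ) \qquad \textrm{and} \qquad
f_2( x ) := \sum_{j = 0}^{N - 1} x_+^{2 N + j}.
\]
On $( -\sigma, \sigma )$, the derivatives of $f_1$ of order at most
$2 N - 3$ are bounded and non-negative, they vanish for $x < \delta$,
and $f_1^{( 2 N - 2 )} = \nu$.

We claim that $F := f_1 + C_2 f_2$ satisfies (\ref{EBG}) on
$( 0, \sigma )$ if $C_2$ is large. The first condition is clear. For the
second, let $Q( t ) = \sum_{i < N} q_i t^i$ and
$| Q |^2 := \sum_i q_i^2$. Then $Q( \cE )^2 f_1$ is the sum of the
positive measure $q_{N - 1}^2 x^{2 N - 2} \nu$ and a function that is
bounded by $C | Q |^2$ and vanishes for $x < \delta$. On the other hand,
\[
Q( \cE )^2 f_2 = \sum_{j = 0}^{N - 1} Q( 2 N + j )^2 x^{2 N + j}
\]
is non-negative on $( 0, \sigma )$. As $Q$ is determined by its values
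at $N$ points, this sum is at least $c | Q |^2$ for $x \geq \delta$,
where $c > 0$ does not depend on $Q$. This proves the claim.

The function $F$ is $C^{N - 3}$ and vanishes for $x \leq 0$, so its even
and odd parts are $C^{N - 3}$ and both equal $F / 2$ on $( 0, \sigma )$.
By Theorem~\ref{T1}(1), both parts lie in
$\cF_N\bigl( ( -\sigma, \sigma ) \bigr)$, and hence so does $F$.

The derivative $( f - f_1 )^{( 2 N - 2 )}$ equals $f^{( 2 N - 2 )}$ on
$( 0, \delta )$ and $-C_1$ on $[ \delta, \sigma )$, so it is bounded on
$( 0, \sigma )$. Thus Remark~\ref{Rtaylor} applies to $f - F$ on
$( -\sigma, \sigma )$. For large $C$, the function
\[
f + C h_N = F + ( C h_N + f - F )
\]
is therefore a sum of two preservers, which gives (a).

In (3), that (a) implies (b) is again Theorem~\ref{T2}(1). Conversely,
suppose (b) holds, and let $p_0$ be the Taylor polynomial of $f$ of
degree $N - 2$ at $0$. As $f$ is Hermitian, $p_0$ is a real linear
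combination of monomials $z^j \bar{z}^k$ with $j + k \leq N - 2$. Each
of these preserves positivity and occurs with a positive coefficient in
$h_N$, so $p_0$ has a finite threshold. Given $\sigma < \rho$, choose
$\theta$ so small that $f$ is $C^{2 N - 2}$ near the closed sector of
radius $\sigma$ and half-angle $\theta$. By Taylor's theorem,
$r := f - p_0$ satisfies (\ref{Esector}) on $\{ | z | < \sigma \}$, and
(a) follows from Proposition~\ref{Pdom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(3)]
It remains to show that (\ref{Esandwich}) is optimal. Choose a function
$g \in C^{2 N - 3}( \R )$, with compact support in $( -\rho, 0 )$, such
that $g^{( 2 N - 3 )}$ has unbounded variation. By Theorem~\ref{T3} in
dimension $2 N - 1$, the function $f := C h_{2 N - 1} + g$ lies in
$\cF_{2 N - 1}( I )$ for some $C$. On $I_+$, the functions $\fe$ and
$\fo$ differ by polynomials from $g( -x ) / 2$ and $-g( -x ) / 2$,
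respectively. Their derivatives of order $2 N - 2$ are therefore not
measures. By (\ref{Emeasure}), neither $\fe$ nor $\fo$ lies in
$\cF_N( I )$.

Finally, $| x |^{N - 3 / 2}$ lies in $\cG_N$. It does not lie in
$\cF_{N + 1}( I )$, because its $N$th derivative is negative on $I_+$.
\end{proof}

Two problems are left open by the results above.

\begin{question}
What is the least constant in (\ref{Elmi}) when $K = I$? For positive
entries it is computed in \cite{BG} from derivatives at single points.
On $I$, the terms in (\ref{Eblock}) with $J \neq L$ compare the
behaviour of a function at a negative point with its behaviour at two
positive points.
\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{T1}(1) for functions on $\D$ such
that $f( \zeta z ) = \zeta^\beta f( z )$ whenever $| \zeta | = 1$, where
$\beta \in \Z$? This includes the problem of complex Hadamard powers,
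for which bounds are given in~\cite{GKR2}. The induction in
Section~\ref{Ssmooth} does not carry over directly, because
differentiation produces two terms, with winding numbers $\beta - 1$
and $\beta + 1$.
\end{question}

\subsection{List of symbols}

\begin{itemize}
\item $I = ( -\rho, \rho )$, $I_+ = ( 0, \rho )$, and $\D$ is the open
disc of radius $\rho$ about $0$.
\item $\cP_N( K )$ consists of the positive semidefinite $N \times N$
matrices over $K$.
\item $\cF_N( K )$ is the cone of entrywise positivity preservers on
$\cP_N( K )$.
\item $\fe$ and $\fo$ are the even and odd parts of $f$.
\item $\cG_N$ is the cone of functions $f$ with $\fe$,
$\fo \in \cF_N( I )$.
\item $W^m( U )$ consists of the continuous functions with locally
bounded derivatives of order $m$.
\item $\cE = x \, \rd / \rd x$ and
$h_N( z ) = \sum_{j < N} ( \re z )^j$.
\item $\| \mu \|$ is the largest modulus of a moment of $\mu$ of order
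less than $N$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BGKP1}
A.~Belton, D.~Guillot, A.~Khare and M.~Putinar,
Matrix positivity preservers in fixed dimension.~I,
\emph{Adv. Math.} 298 (2016), 325--368.

\bibitem{BGKP2}
A.~Belton, D.~Guillot, A.~Khare and M.~Putinar,
Matrix positivity preservers in fixed dimension.~II: positive
definiteness and strict monotonicity of Schur function ratios,
arXiv preprint, October 2023.

\bibitem{BE}
R.~Bhatia and L.~Elsner,
Positivity preserving Hadamard matrix functions,
\emph{Positivity} 11 (2007), 583--588.

\bibitem{BG}
L.~Bouthat and D.~Guillot,
A finite-order characterization of entrywise positivity preservers,
arXiv:2608.15904, 2026.

\bibitem{FH}
C.H.~FitzGerald and R.A.~Horn,
On fractional Hadamard powers of positive definite matrices,
\emph{J. Math. Anal. Appl.} 61 (1977), 633--642.

\bibitem{GKR1}
D.~Guillot, A.~Khare and B.~Rajaratnam,
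Complete characterization of Hadamard powers preserving Loewner
positivity, monotonicity, and convexity,
\emph{J. Math. Anal. Appl.} 425 (2015), 489--507.

\bibitem{GKR2}
D.~Guillot, A.~Khare and B.~Rajaratnam,
On fractional Hadamard powers of positive block matrices,
arXiv:1404.6839, 2014.

\bibitem{Herz}
C.S.~Herz,
Fonctions op\'erant sur les fonctions d\'efinies-positives,
\emph{Ann. Inst. Fourier} 13 (1963), 161--180.

\bibitem{Hiai}
F.~Hiai,
Monotonicity for entrywise functions of matrices,
\emph{Linear Algebra Appl.} 431 (2009), 1125--1146.

\bibitem{Horn}
R.A.~Horn,
The theory of infinitely divisible matrices and kernels,
\emph{Trans. Amer. Math. Soc.} 136 (1969), 269--286.

\bibitem{Kergin}
P.~Kergin,
A natural interpolation of $C^K$ functions,
\emph{J. Approx. Theory} 29 (1980), 278--293.

\bibitem{KT}
A.~Khare and T.~Tao,
On the sign patterns of entrywise positivity preservers in fixed
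dimension,
\emph{Amer. J. Math.} 143 (2021), 1863--1929.

\bibitem{Marchaud}
A.~Marchaud,
Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de
variables r\'eelles,
\emph{J. Math. Pures Appl.} 6 (1927), 337--425.

\bibitem{Micchelli}
C.A.~Micchelli,
A constructive approach to Kergin interpolation in $\R^k$: multivariate
B-splines and Lagrange interpolation,
\emph{Rocky Mountain J. Math.} 10 (1980), 485--497.

\bibitem{Rudin}
W.~Rudin,
Positive definite sequences and absolutely monotonic functions,
\emph{Duke Math. J.} 26 (1959), 617--622.

\bibitem{Schoenberg}
I.J.~Schoenberg,
Positive definite functions on spheres,
\emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{Schur}
I.~Schur,
Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich
vielen Ver\"anderlichen,
\emph{J. Reine Angew. Math.} 140 (1911), 1--28.

\end{thebibliography}

\end{document}
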